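# Inducing and detecting artificial magnetic fields beyond Bogoliubov theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotating Bose gas imprints a phase on the hopping of an impurity atom in a stationary ring lattice. The existing formulas for this phase are of second order in the interspecies coupling and fail at the critical rotation frequencies. We express the phase and the hopping amplitude of a slow impurity through one ground state overlap, with an explicit error bound. We evaluate this overlap at arbitrary repulsive coupling for an ideal condensate and for a hard-core gas below half filling. In both cases the phase is continuous through the critical rotation and stays finite on a large ring, whereas the Bogoliubov phase decays as the inverse number of sites. For the hard-core gas we prove that it converges to the fraction of $SU(2)$ filled by a geodesic tetrahedron, which is built from scattering data at the Fermi level. The phase shows up as a staircase in the ground state momentum.

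## I. Introduction

Atoms in optical lattices can reproduce many models of electrons in solids, but they are neutral, so magnetic fields have to be engineered. One way is to immerse the lattice atoms in a second, moving gas. Each atom then carries a distortion of the gas with it, and its hopping amplitude becomes complex.

Klein and Jaksch proposed this mechanism [1], and Rosenkranz, Klein, and Jaksch worked it out for ring lattices [2]. Using Bogoliubov theory and the Lang–Firsov transformation, they obtained the induced phase $\alpha_a$ as a sum over phonons. Their result requires a weakly interacting condensate and weak interspecies coupling. It also breaks down at the critical rotation frequencies, where the predicted phase is largest. For a condensate in its ground state it gives $\alpha_a\simeq0.03$ on 30 sites, and this value decays as the inverse ring size.

Later work has treated related problems without perturbation theory. An impurity that is itself coupled to a flux was studied by Bethe ansatz at equal masses [3] and in a weakly interacting Bose gas [4]. Mixtures with infinite repulsion have a fractional flux period [5], also when only one species sees the flux [6]. Closest to our problem are studies of a barrier dragged continuously around a ring [7,8], in particular the calculation of its Berry phase by Todorić *et al.* [8]. A lattice impurity instead moves by finite steps, each of which shakes up the gas. The modulus of the resulting overlap is the subject of Anderson's orthogonality catastrophe [9,10]. To our knowledge its phase has not been found at finite coupling.

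In this paper we determine that phase. Our main result, Eq. (10), is a closed formula for a hard-core gas, valid at every repulsive coupling and every rotation frequency. It has a geometric form, Eq. (12). The volume form of $SU(2)$ is known to govern Berry phases of twisted fermion vacua in continuum theories [11,12]. Here we derive a finite volume from a lattice Hamiltonian and identify it with the hopping phase.

Section II gives the effective description for any interaction strength and then treats the two solvable gases. Section III relates the phase to the ground state momentum and the impurity current, and Sec. IV concludes. The proofs for the hard-core gas are in the Appendix.

## II. The model

We take the two-species Bose–Hubbard model of Ref. [2], with $N_s$ sites, $N_c$ bosons $\hat c_j$, and one impurity $\hat a_j$:

$$
\begin{aligned}
\hat H&=\hat H_{BH}+U_I\sum_j\hat a_j^\dagger\hat a_j\,\hat c_j^\dagger\hat c_j-\tilde J_a\sum_j(\hat a_{j+1}^\dagger\hat a_j+\text{h.c.}),\\
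\hat H_{BH}&=-J_c\sum_j(e^{i\theta/N_s}\hat c_{j+1}^\dagger\hat c_j+\text{h.c.})+\frac{U_c}{2}\sum_j\hat c_j^\dagger\hat c_j^\dagger\hat c_j\hat c_j .
\end{aligned}\tag{1}
$$

The twist $\theta$ is proportional to the rotation frequency, and its critical values are the odd multiples of $\pi$. We write $\bar n=N_c/N_s$ and assume $J_c,\tilde J_a,U_I>0$.

Let $\hat T$ translate the gas by one site. States of total quasimomentum $K$ have the form $\sum_je^{iKj}\hat a_j^\dagger\hat T^j|\Psi\rangle$, and the Hamiltonian acts on the gas state $\Psi$ as [13]

$$
\hat H_K=\hat H_0-\tilde J_a(e^{-iK}\hat T^\dagger+e^{iK}\hat T),\qquad \hat H_0=\hat H_{BH}+U_I\hat c_0^\dagger\hat c_0 .\tag{2}
$$

Suppose that $\hat H_0$ has a unique ground state $\Psi_0$, with energy $E_0$ and gap $\Delta$. We define the reduced hopping and the induced phase by

$$
J_ae^{2\pi i\alpha_a}=\tilde J_a\,z,\qquad z=\langle\Psi_0|\hat T^\dagger|\Psi_0\rangle .\tag{3}
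$$

For $4\tilde J_a<\Delta$ the lowest eigenvalue $E(K)$ of $\hat H_K$ obeys

$$
0\le E_0-2J_a\cos(K-2\pi\alpha_a)-E(K)\le\frac{4\tilde J_a^2}{\Delta-4\tilde J_a}.\tag{4}
$$

The left inequality is the variational principle. The right one is Temple's inequality [14], which bounds the error of a trial energy by the variance divided by the distance to the second eigenvalue. Here the variance in $\Psi_0$ is at most $4\tilde J_a^2$, and the distance is at least $\Delta-4\tilde J_a$. A slow impurity therefore hops with amplitude $J_ae^{2\pi i\alpha_a}$, whatever the values of $U_c$ and $U_I$.

In Bogoliubov theory $\Psi_0$ is a coherent state of phonons with displacements $M_q$. For $|\theta|<\pi$ this gives $z=\exp[\sum_q|M_q|^2(e^{iq}-1)]$, which is the zero-temperature result of Ref. [2]. The twist enters the phonon frequencies only through $\theta/N_s$, so that $\alpha_a=O(1/N_s)$ at fixed $U_c>0$.

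Two symmetries constrain the exact overlap. Complex conjugation reverses $\theta$. The twist operator $\exp(2\pi i\sum_jj\,\hat c_j^\dagger\hat c_j/N_s)$ [15] adds $2\pi$ to $\theta$ and $2\pi\bar n$ to the quasimomentum of the gas. Hence

$$
z(-\theta)=z(\theta)^*,\qquad z(\theta+2\pi)=e^{2\pi i\bar n}z(\theta).\tag{5}
$$

At the critical twist, provided $\Delta>0$ and $z\ne0$, it follows that

$$
\alpha_a(\pi)=\bar n/2 \pmod{1/2}.\tag{6}
$$

For $U_I\to\infty$ the impurity cuts the ring and the twist can be gauged away. The open chain has a unique positive ground state, so $z$ tends to $e^{i\bar n\theta}$ times a positive number if the gas fits on $N_s-2$ sites. On a given ring and for any $U_c$, a sufficiently large $U_I$ thus makes $\alpha_a$ continuous, with an increase of $\bar n$ per period. In the two gases below this happens for every $U_I>0$.

### A. The ideal condensate in a rotating lattice

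For $U_c=0$ all atoms occupy the lowest orbital. Its energy is $-2J_c\cos k$, where $k\le\pi/N_s$ is the smallest positive root of

$$
\cos kN_s+\frac{U_I}{2J_c\sin k}\sin kN_s=\cos\theta .\tag{7}
$$

This is Eq. (A4) of the Appendix for one particle. The Hellmann–Feynman theorem gives the kinetic energy and the current of the orbital, and with them

$$
z=e^{i\bar n\theta}\left[\cos k+\sin k\left(U_I\frac{\partial k}{\partial U_I}-iN_s\frac{\partial k}{\partial\theta}\right)\right]^{N_c}.\tag{8}
$$

This formula is exact for all $N_s\ge3$, $N_c$, $U_I$, and $\theta$. The bracket has real part at least $\cos(\pi/N_s)$, so the phase is continuous and $J_a\ge\tilde J_a\cos^{N_c}(\pi/N_s)$.

On a large ring at fixed $U_I$ and $\bar n$, Eq. (7) gives $\partial k/\partial\theta=O(N_s^{-2})$. Therefore $2\pi\alpha_a=\bar n\theta+O(1/N_s)$ and $J_a\to\tilde J_a$. The gap, however, is only about $3\pi^2J_c/N_s^2$.

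### B. The hard-core gas in a rotating lattice

Now let $U_c=\infty$ and $0<\bar n<1/2$. With $k_F=\pi\bar n$ we define angles $\rho,\delta\in(0,\pi/2)$ and $\gamma\in(0,\pi)$ by

$$
\tan\rho=\frac{U_I}{2J_c\sin k_F},\qquad \sin\delta=\sin\rho\,\sin k_F,\qquad \cos\gamma=\cos\rho\,\cos\theta .\tag{9}
$$

The reflection probability of the impurity at the Fermi level is $\sin^2\rho$. In the Appendix we prove three statements for every $U_I>0$.

(i) On every finite ring, $\Delta>0$ and $z\neq0$ for all $\theta$. The continuous branch of the phase with $\alpha_a(0)=0$ has $\alpha_a(\pm\pi)=\pm\bar n/2$.

(ii) As $N_s\to\infty$ at fixed filling, $\alpha_a$ converges uniformly on $|\theta|\le\pi$ to

$$
\boxed{\;\alpha_a^\infty(\theta)=\frac{\sin^2\rho\,\sin2k_F}{4\pi^2}\int_0^\theta\frac{\delta\cot\delta-\gamma\cot\gamma}{\sin^2\gamma-\sin^2\delta}\,d\theta'\;}\tag{10}
$$

where $\gamma$ is evaluated at $\theta'$.

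(iii) In the same limit,

$$
J_a/\tilde J_a=N_s^{-\delta^2/\pi^2+o(1)},\qquad N_s\Delta\to4J_c(\pi-\gamma)\sin k_F .\tag{11}
$$

The exponent in Eq. (11) is the one expected from the orthogonality catastrophe [10]. Exchanging particles and holes extends the results, with the opposite sign of $\alpha_a$, to attractive coupling above half filling.

Since $\gamma\ge\rho>\delta$ and $x\cot x$ decreases on $(0,\pi)$, the integrand in Eq. (10) is smooth and positive. The phase thus rises strictly from $-\bar n/2$ to $\bar n/2$.

Equation (10) has a geometric meaning. Regard $SU(2)$ as the unit three-sphere, of volume $2\pi^2$. For $0<\theta<\pi$,

$$
\alpha_a^\infty=\frac{1}{2\pi^2}\,\mathrm{Vol}\big(1,\;e^{i\theta\sigma_z},\;W_0,\;W_1\big),\tag{12}
$$

where Vol is the volume of the geodesic tetrahedron with these vertices and

$$
W_0=e^{-i\rho\sigma_x}e^{i\theta\sigma_z},\qquad W_1=RW_0R^{-1},\qquad R=e^{ik_F\sigma_z}.
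$$

The last three vertices describe one round trip of a particle at the Fermi level: without the impurity, with the impurity before its hop, and with the impurity after its hop.

Three limits serve as checks. For $U_I\to\infty$, Eq. (10) gives $2\pi\alpha_a^\infty=\bar n\theta$, as found above.

For $k_F\to0$ at fixed $\rho$ it gives $2\pi\alpha_a^\infty\simeq\bar n(\theta-\gamma\,\partial_\theta\gamma)$. This is the momentum of a gas with the known persistent current past a barrier [16], and hence the Berry phase per site for continuous dragging.

For weak coupling and $|\theta|<\pi$ it gives

$$
2\pi\alpha_a^\infty\simeq\frac{\rho^2\sin2k_F}{4\pi}\left(\frac{\theta}{\sin^2\theta}-\cot\theta\right).\tag{13}
$$

Second-order perturbation theory agrees. There are $l$ ways to backscatter an atom with momentum transfer $\pm2k_F$ and energy $4J_c(\pi l\mp\theta)\sin k_F/N_s$. Their contribution is $\tfrac14\rho^2\sin2k_F\sum_{l\ge1}l\,[(\pi l-\theta)^{-2}-(\pi l+\theta)^{-2}]$, which sums to Eq. (13). The full formula removes the divergence of this expression at the critical twist.

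As an example, take $\bar n=1/4$ and $U_I=\sqrt2J_c$, so that $\rho=\pi/4$ and $\delta=\pi/6$. The phase covers $|\alpha_a|\le1/8$ on a ring of any size, and the hopping decreases only as $N_s^{-1/36}$.

## III. Probing the induced phase

### A. Ground state momentum

The angle $2\pi\alpha_a$ locates the minimum of the band in total quasimomentum. Let $K_*\in2\pi\mathbb Z/N_s$ be the ground state quasimomentum of the full model (1). Comparing it in Eq. (4) with the allowed value nearest to $2\pi\alpha_a$, we find

$$
\cos\frac{\pi}{N_s}-\cos(K_*-2\pi\alpha_a)\le\frac{2\tilde J_a^2}{J_a(\Delta-4\tilde J_a)} .\tag{14}
$$

For the hard-core gas $\delta^2/\pi^2<1/4$. By Eq. (11), the right side vanishes on large rings whenever $\tilde J_a\le J_cN_s^{-5/4}$. In this regime $K_*\to2\pi\alpha_a^\infty(\theta)$, so Eq. (10) gives the ground state momentum of the full two-species model.

On a fixed ring with $\tilde J_a\to0$, $K_*$ is the allowed value nearest to $2\pi\alpha_a$. For both gases it then makes at least $N_c$ single steps as $\theta$ increases by $2\pi$. Reference [2] anticipated momentum jumps caused by the induced phase but could not reach them numerically. For a slow impurity they occur at any repulsive coupling.

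### B. Impurity current

The current operator $\hat C_a=i\tilde J_a\sum_j(\hat a_{j+1}^\dagger\hat a_j-\text{h.c.})$ acts as $\partial_K\hat H_K$. Its ground state expectation is therefore

$$
\langle\hat C_a\rangle=2J_a\sin(K_*-2\pi\alpha_a)+O(\tilde J_a^2/\Delta).\tag{15}
$$

For $\tilde J_a\to0$ this is a sawtooth in $\theta$, of amplitude $2J_a\sin(\pi/N_s)$, with one tooth for each step of $K_*$. Counting the teeth, with their direction, between $0$ and $\theta$ measures $N_s\alpha_a(\theta)$ to within one unit.

## IV. Conclusion

We have obtained the phase induced in a slow lattice impurity without expanding in the interspecies coupling. For an ideal condensate it is given by Eq. (8), and for a hard-core gas by Eq. (10). In both cases it is continuous at the critical rotation and remains of order one on large rings, with the gas in its ground state.

Our results concern one impurity at zero temperature, with hopping small compared with the finite-size gap. For finite nonzero $U_c$ we have the exact relations (3)–(6) but no closed form. A barrier is an irrelevant perturbation in such a gas [17], so at fixed $U_I$ and away from the critical twist we expect a large phase only on rings of moderate size. The repulsive impurity in a hard-core gas at or above half filling also remains open, because the bound (A3) fails there.

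## Appendix: Overlap of displaced Fermi seas with a phase twist

We set $J_c=1$, $L=N_s$, $N=N_c$, and $U=U_I$. The constants $c$ and $C$ are positive and independent of $L$ and $\theta$.

### 1. One-particle states

On ordered configurations, the wave function of hard-core bosons is a Slater determinant of orbitals with $\varphi(x+L)=(-1)^{N-1}\varphi(x)$ [15]. Put $\varphi(x)=e^{i\theta x/L}\psi(x)$. Then $\psi(x+L)=\omega\psi(x)$ with $\omega=(-1)^{N-1}e^{-i\theta}$, and the one-particle Hamiltonian is

$$
h=-(D+D^\dagger)+U|0\rangle\langle0|,\qquad (D\psi)(x)=\psi(x+1).
$$

Let $P$ project onto the $N$ lowest levels, let $Q=1-P$, and let $M=PDP$ act on the range of $P$. Then

$$
z=e^{i\bar n\theta}\det M .\tag{A1}
$$

Each level of $h$ lies above the corresponding level for $U=0$, and below the one with the constraint $\psi(0)=0$. Thus $E_n=-2\cos k_n$ with

$$
(n-1)\pi\le k_nL\le n\pi\qquad(1\le n<L).\tag{A2}
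$$

This gives the bound on which the proof rests:

$$
\tfrac12(M+M^\dagger)=\tfrac12P\big(U|0\rangle\langle0|-h\big)P\ge\cos k_F>0 .\tag{A3}
$$

In particular $\|M^{-1}\|\le1/\cos k_F$, and the spectrum of $M$ lies in the right half plane.

For $0\le x\le L$ write an eigenfunction as $\psi(x)=u_1e^{ikx}+\omega u_2e^{ik(L-x)}$, where $u=(u_1,u_2)$ holds the amplitudes leaving the impurity. The incoming amplitudes are $(-1)^{N-1}e^{ikL}e^{i\theta\sigma_z}u$. The scattering matrix is $e^{-i\rho}e^{-i\rho\sigma_x}$, with $\tan\rho=U/(2\sin k)$.

Hence $u$ is proportional to an eigenvector $u_s$ of $W_0$, with eigenvalue $e^{is\gamma}$ and $s=\pm1$, and

$$
kL=(N-1)\pi+\rho+\lambda_{m,s},\qquad \lambda_{m,s}=2\pi m-s\gamma,\qquad m\in\mathbb Z.\tag{A4}
$$

Here $\rho$, $\gamma$, and $W_0$ are evaluated at $k$. Because $\rho\le\gamma\le\pi-\rho$, the two eigenvalues of $W_0$ differ, so these levels are simple and $\Delta>0$.

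Comparison with Eq. (A2) shows that $(m,s)$ labels the level $n=N+2m-(1+s)/2$. This is immediate for $\theta\ne0,\pm\pi$ and follows by continuity otherwise. The filled levels are those with $m\le0$. The difference between levels $N+1$ and $N$ gives the gap in Eq. (11).

With the principal logarithm, $2\pi\alpha_a=\bar n\theta+\mathrm{Im}\,\mathrm{Tr}\ln M$ is continuous in $\theta$. At $\theta=0,\pm\pi$ the matrix $M$ is real and the second term vanishes. This proves (i).

### 2. Limit of a large ring

We differentiate with respect to $\theta$ in the space of the $\varphi$, which does not depend on $\theta$. There the derivative of the Hamiltonian is $-(2/L)\,\mathrm{Im}D$, with $\mathrm{Im}D=(D-D^\dagger)/2i$. First-order perturbation theory gives

$$
\partial_\theta\ln z=\mathrm{Tr}\big[M^{-1}(PDQX+X^\dagger QDP)\big],\qquad X_{\mu\nu}=\frac2L\,\frac{(\mathrm{Im}D)_{\mu\nu}}{E_\mu-E_\nu},\tag{A5}
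$$

where $X$ maps filled levels $\nu$ to empty levels $\mu$.

We first bound $X$. Equation (A2) and the gap imply $E_\mu-E_\nu\ge c(\mu-\nu)/L$. For $2\le n<L$ we have $\sin k_n\ge2/L$, so

$$
1=\|\psi_n\|^2\ge|u|^2(L-1/\sin k_n)\ge|u|^2L/2,
$$

and $|\psi_n(x)|^2\le4/L$. The commutator $[h,D]$ gives

$$
(E_\mu-E_\nu)D_{\mu\nu}=U\big[\psi_\mu(0)^*\psi_\nu(1)-\psi_\mu(-1)^*\psi_\nu(0)\big],\tag{A6}
$$

and likewise for $D_{\nu\mu}$. Therefore

$$
|D_{\mu\nu}|,\,|D_{\nu\mu}|\le\frac{C}{\mu-\nu},\qquad |X_{\mu\nu}|\le\frac{C}{(\mu-\nu)^2}.\tag{A7}
$$

The excluded levels $n=1$ and $n=L$ stay a finite distance from the Fermi energy. They add to $X$ one column and one row of norm $O(1/L)$, which can be dropped.

Next we fix the labels $(m,s)$ and let $L\to\infty$. From now on all angles are evaluated at $k_F$ and $|u_s|=1$. The functions $\Phi_{m,s}(y)=e^{i\lambda_{m,s}y}u_s$ form an orthonormal eigenbasis of

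$$
\mathcal D_0=-i\partial_y\quad\text{on }L^2([0,1],\mathbb C^2),\qquad \Phi(1)=W_0^{-1}\Phi(0).
$$

In the sums defining the matrix elements of $D$, the terms that mix the two directions of motion oscillate as $e^{\pm2ik_Fx}$ and are $O(1/L)$. The other terms are Riemann sums. Also $L(E_\mu-E_\nu)\to2\sin k_F(\lambda_\mu-\lambda_\nu)$. Hence

$$
D_{nn'}\to\langle\Phi_n|R|\Phi_{n'}\rangle,\qquad X_{\mu\nu}\to\frac{\langle\Phi_\mu|\sigma_z|\Phi_\nu\rangle}{\lambda_\mu-\lambda_\nu}.\tag{A8}
$$

We use the following *convergence argument* twice. Count levels from the Fermi energy, and pad $D$ with the identity and $X$ with zeros.

The trace norm of $X$ is at most the sum of the norms of its columns. By Eq. (A7), the $j$th column has norm at most $Cj^{-3/2}$. Entrywise convergence therefore implies convergence in trace norm. Unitary matrices that converge entrywise to a unitary converge strongly, and by Eq. (A3) the inverses $M^{-1}$ then converge strongly as well. It follows that traces of the form (A5) are uniformly bounded and converge.

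To write the limit, let $\mathcal D_1=R\mathcal D_0R^{-1}$, which is $-i\partial_y$ with $W_1$ in the boundary condition. Let $P_j$ project onto the filled levels of $\mathcal D_j$. The operator $\Pi=R(P_0RP_0)^{-1}P_0$ projects onto the range of $P_1$ along the kernel of $P_0$.

For a constant Hermitian matrix $B$, let $X_j[B]$ map filled to empty levels of $\mathcal D_j$ with elements $B_{\mu\nu}/(\lambda_\mu-\lambda_\nu)$. These operators are trace class by the same column estimate. Since $R$ commutes with $\sigma_z$, we obtain

$$
\partial_\theta\ln z\to\Lambda(\sigma_z),\qquad \Lambda(B)=\mathrm{Tr}\,\Pi\big(X_0[B]^\dagger+X_1[B]\big).\tag{A9}
$$

### 3. Evaluation of the trace

Write $W_j=\cos\gamma+i\,\mathbf w_j\cdot\boldsymbol\sigma$. After a rotation about the $z$ axis,

$$
\mathbf w_{0,1}=(w_x,\pm\sin\delta,w_z),\qquad w_x=\sin\rho\cos k_F,\qquad w_z=\cos\rho\sin\theta,
$$

and $w_x^2+w_z^2=\sin^2\gamma-\sin^2\delta$. The function $\Lambda$ is real-linear in $B$. We split $\sigma_z$ into a part in the plane of $\mathbf w_0$ and $\mathbf w_1$ and a part normal to it.

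*The part in the plane does not contribute to the phase.* Choose a spin basis in which both $\mathbf w_j\cdot\boldsymbol\sigma$ are real, so that $W_j^*=W_j^{-1}$. The antiunitary map $\Phi(y)\mapsto\Phi(1-y)^*$ commutes with $\mathcal D_0$ and $\mathcal D_1$, and hence with $\Pi$. For $B$ in the plane it also commutes with $X_j[B]$. Thus $\Lambda(B)$ is real.

*The normal part is a pure gauge.* Define

$$
g(y)=\big[\cos\gamma\,(\mathbf w_0-\mathbf w_1)+(1-2y)\,\mathbf w_0\times\mathbf w_1\big]\cdot\boldsymbol\sigma .
$$

Its derivative $g'=4\sin\delta\,(-w_z,0,w_x)\cdot\boldsymbol\sigma$ is normal to the plane, so

$$
\mathrm{Im}\,\Lambda(\sigma_z)=\frac{w_x}{4\sin\delta\,(w_x^2+w_z^2)}\,\mathrm{Im}\,\Lambda(g').\tag{A10}
$$

Direct multiplication gives

$$
W_0W_1^{-1}=\cos2\delta+ig(0),\qquad W_1^{-1}W_0=\cos2\delta+ig(1).
$$

Hence $g(1)=W_j^{-1}g(0)W_j$ for both $j$, and multiplication by $g$ preserves both boundary conditions. From $[\mathcal D_j,g]=-ig'$ we get $X_j[g']=i(1-P_j)gP_j$.

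Now multiply all wave functions by $W_0^y=\exp(i\gamma y\,\mathbf w_0\cdot\boldsymbol\sigma/\sin\gamma)$. This turns $P_0$ into the projection $p$ onto the Fourier modes $m\le0$. It turns $R$ and $g$ into

$$
F(y)=W_0^yRW_0^{-y}=W_0^yW_1^{-y}R,\qquad G(y)=W_0^y\,g(y)\,W_0^{-y}.
$$

With $q=1-p$ and $\tilde G=F^{-1}GF$,

$$
\Lambda(g')=i\,\mathrm{Tr}\big[(pFp)^{-1}(pFq\tilde Gp-pGqFp)\big].\tag{A11}
$$

The functions $G$ and $\tilde G$ are continuous on the circle, but $F$ jumps from $F(1)=W_0W_1^{-1}R$ to $F(0)=R$. To close the jump, compress $[0,1]$ to $[0,1-\epsilon]$ and append a segment on which $G=g(0)$ and

$$
F=\exp\!\big[2i\delta(1-t)\,g(0)/\sin2\delta\big]R,\qquad 0\le t\le1 .
$$

On this segment $\tilde G$ is constant too. The Fourier coefficients of $G$ and $\tilde G$ are therefore $O(l^{-2})$, uniformly in $\epsilon$.

The segment is the shortest arc between two points of the convex cap $\tfrac12\mathrm{tr}F\ge\cos k_F$, so it stays in the cap. The Hermitian part of an $SU(2)$ matrix is half its trace, so $pFp$ still satisfies the bound (A3). By the convergence argument, the modified trace tends to (A11) as $\epsilon\to0$.

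For $\epsilon>0$ the Fourier coefficients $F_l$ are $O(l^{-2})$, and $[F,p]$ is trace class. With $\Pi=F(pFp)^{-1}p$, both

$$
\Pi-p=qF(pFp)^{-1}p,\qquad \Pi-FpF^{-1}=F(pFp)^{-1}pFqF^{-1}
$$

are trace class. Their traces against $G$ are the two terms of Eq. (A11). In the difference $\Pi$ cancels, and the modified trace equals

$$
-i\,\mathrm{Tr}\big([F,p]F^{-1}G\big)=-i\sum_l l\,\mathrm{tr}\big[F_l\,(F^{-1}G)_{-l}\big]=-\frac1{2\pi}\oint\mathrm{tr}\big(F'F^{-1}G\big)\,dy .
$$

This last step is the usual cocycle computation for loop groups [11]. The integral does not depend on $\epsilon$.

On the original interval, $F'F^{-1}=(i\gamma/\sin\gamma)\,W_0^y(\mathbf w_0-\mathbf w_1)\cdot\boldsymbol\sigma\,W_0^{-y}$, which contributes $8i\gamma\cot\gamma\sin^2\delta$ to the integral. On the appended segment $g(0)^2=\sin^22\delta$, and the contribution is $-4i\delta\sin2\delta$. Thus

$$
\Lambda(g')=\frac{4i}{\pi}\sin^2\delta\,(\delta\cot\delta-\gamma\cot\gamma).
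$$

Together with Eqs. (A9) and (A10) this gives

$$
2\pi\,\partial_\theta\alpha_a\to\frac{w_x\sin\delta}{\pi}\,\frac{\delta\cot\delta-\gamma\cot\gamma}{\sin^2\gamma-\sin^2\delta}.\tag{A12}
$$

The derivatives are uniformly bounded, $\alpha_a(0)=0$, and $w_x\sin\delta=\tfrac12\sin^2\rho\sin2k_F$. Integration by dominated convergence proves (ii).

### 4. Volume of the tetrahedron

Multiplying the four vertices in Eq. (12) from the right by $e^{-i\theta\sigma_z}$ is an isometry. Afterwards only one vertex depends on $\theta$, and it moves along the great circle through one edge.

Only three dihedral angles then change. These are $\beta_1$ at the edge $W_0W_1$, of length $2\delta$, and $\beta_2$ at each of the edges from $1$ to $W_j$, of length $\gamma$. Bisecting the tetrahedron along its mirror plane and using Napier's rules gives

$$
\cot\beta_1=\frac{w_x\cot\theta}{\cos\delta},\qquad \cot\beta_2=\frac{w_z\tan k_F}{\sin\gamma}.
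$$

Their derivatives are

$$
\partial_\theta\beta_1=\frac{w_x\cos\delta}{\sin^2\gamma-\sin^2\delta},\qquad \partial_\theta\beta_2=-\frac{w_x\sin\delta\cot\gamma}{\sin^2\gamma-\sin^2\delta}.
$$

Schläfli's formula [18] states that $d\,\mathrm{Vol}=\tfrac12\sum_e\ell_e\,d\beta_e$, summed over edges of length $\ell_e$ and dihedral angle $\beta_e$. So $\partial_\theta\mathrm{Vol}=\delta\,\partial_\theta\beta_1+\gamma\,\partial_\theta\beta_2$, which is $\pi$ times the right side of Eq. (A12). The volume vanishes at $\theta=0$, and Eq. (12) follows.

### 5. Hopping amplitude

Let $Y=QDP$. Unitarity of $D$ gives $|z|^2=\det(1-Y^\dagger Y)$, and Eq. (A3) gives $\|Y\|\le\sin k_F$.

Use Eq. (A4) to eliminate $e^{ikL}$ from the eigenfunctions. For fixed $s_\mu,s_\nu$, $L$ times the right side of Eq. (A6) is then a continuous function of $k_\mu,k_\nu$ near $k_F$, up to $O(1/L)$. With $l=m_\mu-m_\nu$, the product $l\,D_{\mu\nu}$ therefore has a limit in the range $1\ll l\ll L$. By Eq. (A8), this limit is fixed by the jump of $F$:

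$$
2\pi il\,D_{\mu\nu}\to u_{s_\mu}^\dagger\,[F(0)-F(1)]\,u_{s_\nu}.
$$

The jump $(1-W_0W_1^{-1})R$ is $2\sin\delta$ times a unitary matrix $V$.

Let $\mathsf H_r$ be the Hilbert matrix with entries $1/[\pi(j+j'+1)]$, $0\le j,j'<r$, where $r=\lfloor N/2\rfloor$. It has norm at most one. Put $Y_0=-i\sin\delta\;\mathsf H_r\otimes V$. The last limit and Eq. (A7) give, in Hilbert–Schmidt norm,

$$
\|Y_0\|_2^2=O(\ln L),\qquad \|Y-Y_0\|_2^2=o(\ln L).
$$

Hence $Y^\dagger Y-Y_0^\dagger Y_0$ has trace norm $o(\ln L)$. Both operators have norm at most $\sin^2k_F<1$, so

$$
\ln|z|=\ln\det\big(1-\sin^2\delta\;\mathsf H_r^2\big)+o(\ln L).
$$

Fedele and Gebert [19] proved that for $|b|<1$ and $r\to\infty$,

$$
\ln\det(1-b\,\mathsf H_r)=-\frac{\ln r}{2\pi^2}\big[\pi\arcsin b+\arcsin^2b+o(1)\big].
$$

Adding the cases $b=\pm\sin\delta$ gives $\ln|z|=-(\delta^2/\pi^2)\ln L+o(\ln L)$, which completes the proof of (iii).
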